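\documentclass{article}
\usepackage[a4paper, margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\DeclareMathOperator{\rank}{rank}
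\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\udim}{\underline{dim}}

\title{Computing the Skyscraper Invariant in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact algorithm for the Skyscraper Invariant of a $d$-parameter persistence module. For fixed $d$ it uses polynomially many field operations, over any field and for modules of any thickness. Earlier algorithms are exponential either in the thickness or in the bit length of the degrees.

Fersztand and Jendrysiak described the wall-and-chamber structure of the invariant by finitely many polynomials, which they find by listing all subspaces of a vector space. We single out a canonical set of polynomials and compute it in time polynomial in the input and in the size of this set. For two parameters this is polynomial in the number of Harder-Narasimhan filtrations that occur. We show that, on a grid cell where the module has dimension $k$, this number is $2^{\Theta(k)}$ in the worst case.

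The main tool is a scaling algorithm for shrunk subspaces with weights written in binary. It also decides membership in Brascamp-Lieb polytopes in randomised polynomial time. Over $\bbQ$, both this problem and the evaluation of the Skyscraper Invariant are equivalent to polynomial identity testing.
\end{abstract}

\paragraph{Introduction.}
The \emph{Skyscraper Invariant} of Fersztand, Jacquard, Nanda, and Tillmann \cite{FJNT} refines the rank invariant of a multiparameter persistence module $V$, and it is stable \cite{Fer}. Its values $s^\theta_V(\alpha,\beta)$ are read off from the Harder-Narasimhan (HN) filtration of the submodule generated by $V_\alpha$. To compute it, one has to find this filtration at a given $\alpha\in\bbR^d$ and to understand how it moves with $\alpha$.

The main theorem of Fersztand and Jendrysiak \cite{FJ} addresses the second task. On each cell of the grid of $V$, the regions of constant HN filtration are cut out by minimisation diagrams of finitely many multilinear polynomials of degree $d-1$. Their proof uses one polynomial for every subspace of $V_\alpha$. Over $\bbF_q$, the resulting algorithm spends time $q^{k^2/4+\Oc(k)}$ on an indecomposable summand of thickness $k$, even for a single $\alpha$, and its analysis assumes an average number of regions. Their alternative, based on Cheng's algorithm \cite{Cheng}, gives an $\varepsilon$-approximation in time $\Oc(k^{17}\varepsilon^{-9d})$ up to logarithmic factors. We remove the search through all subspaces, the approximation, and the assumption.

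\paragraph{Contributions.}
We say that an algorithm over a field $\K$ runs in \emph{polynomial time} if it is deterministic and uses polynomially many bit operations and field operations ($+,-,\times,\div$, and tests for zero). Over a finite field this is the usual notion. Theorem~\ref{thm:rational} treats the bit complexity over $\bbQ$.

Our main result is an effective and quantitative form of the theorem of \cite{FJ}.

\begin{theoremA}\label{thm:main}
Fix $d$. Let $V$ be a $d$-parameter module with bounded support over any field, presented by $n$ generators and relations whose degrees are rational of bit length at most $b$. Let $C$ be a cell of its grid, let $E$ be the value of $V$ on $C$, and let $k=\dim E>0$.
\begin{enumerate}[(i)]
\item For rational $\alpha\in C$, $\beta\geq\alpha$, and $\theta$, the HN filtration at $\alpha$, its slopes, and $s^\theta_V(\alpha,\beta)$ can be computed exactly in time polynomial in $n$, $b$, and the bit length of $(\alpha,\beta,\theta)$.

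\item There is a canonical finite set $\Ess$ of subspaces $U\subset E$, with multilinear polynomials $\tilde v_U$ of degree at most $d-1$, such that for all $\alpha\in C$ the terms of the HN filtration at $\alpha$ are the $U\in\Ess$ satisfying
\begin{equation}\label{eq:diagram}
\exists\lambda\in\bbR\quad\forall U'\in\Ess\setminus\{U\}\colon\qquad
\tilde v_U(\alpha)-\lambda\dim U<\tilde v_{U'}(\alpha)-\lambda\dim U'.
\end{equation}
These data can be computed in time polynomial in $n$, $b$, and $|\Ess|$. If all degrees lie in $\{0,\dots,L\}^d$, then $|\Ess|\leq (k+1)(kL^d+1)^{2^d}$.

\item Let $d=2$, and let $\nu$ be the number of different HN filtrations on $C$. Every member of $\Ess$ occurs in one of them, and the partition of $C$ by HN filtration can be computed in time polynomial in $n$, $b$, and $\nu$. Moreover, $|\Ess|\leq\binom{2k}{k}$ and $\nu\leq 2^{\Oc(k)}$.

\item For $d=2$, every even $k$, and every field, there is an example with $n=\Oc(k^3)$, $b=\Oc(k^2)$, and $\nu\geq 2^{k/2}$.
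\end{enumerate}
\end{theoremA}

We prove (i)--(iii) in Section~\ref{sec:exact} and (iv) in Section~\ref{sec:lower}. The algorithmic statements rest on the following result of Section~\ref{sec:shrunk}. Its point is that the runtime depends on the \emph{logarithms} of the weights.

\begin{theoremA}\label{thm:shrunk}
Let $B_1,\dots,B_m$ be matrices with $k$ columns over any field $\K$. Let $w_0,\dots,w_m$ be rational numbers written in binary, with $w_1,\dots,w_m\geq0$. The largest subspace $U\subset\K^k$ minimising
\begin{equation}\label{eq:f}
f(U)=\sum_{j=1}^m w_j\dim B_jU-w_0\dim U
\end{equation}
can be computed in polynomial time.
\end{theoremA}

Over $\bbQ$, the numbers handled by this algorithm can have exponentially many digits, and we use randomness to test them for zero. In Sections~\ref{sec:lower} and~\ref{sec:applications} we show that this difficulty belongs to the problem.

\begin{theoremA}\label{thm:rational}
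In the bit model, each of the following problems is equivalent, under deterministic polynomial-time Turing reductions, to identity testing for arithmetic circuits over $\bbZ$:
\begin{enumerate}[(i)]
\item evaluating the Skyscraper Invariant of a bounded $2$-parameter module over $\bbQ$;
\item deciding whether a rational vector lies in the Brascamp-Lieb polytope of given rational matrices.
\end{enumerate}
In particular, both have randomised polynomial-time algorithms with bounded error.
\end{theoremA}

\paragraph{Related Work.}
Unweighted shrunk subspaces can be found in polynomial time \cite{IQS,HH}. Weights are usually handled by taking $w_j$ copies of $B_j$, or by operator scaling to a precision that depends on the weights. Accordingly, the algorithms for HN filtrations of quiver representations by Cheng \cite{Cheng} and by Iwamasa, Oki, and Soma \cite{IOS} are polynomial in the \emph{values} of the weights. The same holds for the membership test for Brascamp-Lieb polytopes by Garg, Gurvits, Oliveira, and Wigderson \cite{GGOW}. Binary weights have been treated in special cases, such as rank-one representations \cite{IOS} and Brascamp-Lieb data of rank two \cite{FSG}. In August 2026, Hirai \cite{Hirai} gave an approximate membership test whose runtime is polynomial in $1/\varepsilon$, in the same model of field operations as ours. He records as open whether exact membership is tractable or NP-hard \cite[Section 4.2]{Hirai}.

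We borrow several ideas. The slope polynomials are those of \cite{FJ}, and the description of HN filtrations by parametric minimisation is that of \cite{IOS}. Our algorithm transfers augmenting paths \cite{FF}, capacity scaling \cite{EK,Gabow}, and the sparse certificates of Nagamochi and Ibaraki \cite{NI} from graphs to subspaces. Its search for a path is related to Wong sequences \cite{IKQS} and to their use for approximating ranks \cite{BJP}. The set $\Ess$ corresponds to certain vertices of a projection of the HN polytope of \cite{BKT}, and we list it by the method of Eisner and Severance \cite{ES}. The model for Theorem~\ref{thm:main}(iv) is the exponential complexity of parametric minimum cuts \cite{Car,ALM}.

\section{A Conceptual Introduction to Cuts of Subspaces}\label{sec:concept}

\paragraph{Networks.}
We will view \eqref{eq:f} as the capacity of a cut, with subspaces in place of vertex sets. Let $E=\K^k$. Adjoin a \emph{source} $\src$ and a \emph{sink} $\snk$, and put
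\[
\hat E\coloneqq\K\src\oplus E\oplus\K\snk,\qquad N\coloneqq\dim\hat E=k+2,\qquad \hat U\coloneqq\K\src\oplus U\quad\text{for }U\subset E.
\]
Let $\snk^*\colon\hat E\to\K$ be the coefficient of $\snk$. The spaces $\hat U$ are exactly the subspaces of $\ker\snk^*$ that contain $\src$.

\begin{definition}
A \emph{network} is a $p\times q$ matrix $T$ with entries in $\End(\hat E)$, that is, a linear map $\hat E^q\to\hat E^p$. Its \emph{size} is $\max(p,q)$. Its \emph{cut map} at $U\subset E$ is the induced map $\hat U^q\to(\hat E/\hat U)^p$, and its \emph{cut function} $c_T(U)$ is the rank of this map.
\end{definition}

\begin{example}
Take a directed graph whose vertices are $\src$, $\snk$, and the basis vectors of $E$. Let $T$ be diagonal, with one entry for each arc $u\to u'$, namely the matrix unit sending $u$ to $u'$. If $U$ is spanned by a set $S$ of basis vectors, then $c_T(U)$ counts the arcs leaving $S\cup\{\src\}$.
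\end{example}

\begin{example}\label{ex:basic}
Let $B$ be a matrix with rows $\xi_1,\dots,\xi_p\colon E\to\K$. Consider the $p\times1$ network whose $i$-th entry sends $u\in E$ to $\xi_i(u)\snk$ and kills $\src$ and $\snk$. Its cut function is $\dim BU$. Next, consider the $1\times k$ network whose $i$-th entry sends $\src$ to the $i$-th basis vector of $E$ and kills $E$ and $\snk$. Its cut function is $k-\dim U$.
\end{example}

\paragraph{Scaling.}
Cut functions add under direct sums. For non-negative integer weights, \eqref{eq:f} is therefore a cut function up to a constant, but the network has exponential size. We will build this network one binary digit at a time and never write it down in full. After each digit we perform two operations. The first subtracts a constant from the cut function until its minimum is small, as passing to a residual graph does. The second replaces the network by one of polynomial size that has the same small cuts.

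The first operation does not reach the minimum. It stops within an additive error $N^6$. This error depends neither on the network nor on the weights, so multiplying all weights by $N^6+1$ at the start makes the answer exact.

\section{Preliminaries}\label{sec:prelim}

\subsection{Persistence Modules}

Let $V\colon\bbR^d\to\mathbf{Vect}_\K$ have bounded support and be presented by a graded matrix with $n$ rows and columns in total. The coordinates of their degrees cut $\bbR^d$ into half-open boxes, the \emph{cells}. For a minimal presentation this is the tiling used in \cite{FJ}. The space $V_\gamma$ is the cokernel of the submatrix of degrees $\leq\gamma$, so it depends only on the cell of $\gamma$. It vanishes on unbounded cells, and there are at most $n^d$ bounded ones.

Fix a cell $C=\prod_i[g_i,g_i')$ on which $V$ has the value $E\neq0$. For every bounded cell $C'$ whose lower corner is $\geq$ that of $C$, Gaussian elimination gives the structure map $B_{C'}$ from $E$ to the value of $V$ on $C'$. Note that $B_C$ is the identity.

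\paragraph{Volume polynomials.}
For $\alpha\in C$ and $U\subset E=V_\alpha$, let $\langle U\rangle$ be the submodule generated by $U$. The integral of its Hilbert function is
\begin{equation}\label{eq:volume}
v_U(\alpha)\coloneqq\int_{\bbR^d}\udim\langle U\rangle=\sum_{C'}w_{C'}(\alpha)\dim B_{C'}U,
\qquad w_{C'}(\alpha)\coloneqq\operatorname{vol}\{\gamma\in C'\mid\gamma\geq\alpha\}.
\end{equation}
The weight $w_{C'}(\alpha)$ is a product of $d$ factors. The $i$-th is $g_i'-\alpha_i$ if $C'$ and $C$ have the same $i$-th side, and a positive constant otherwise. Hence the weights are multilinear polynomials which are non-negative on the closure of $C$, and only $w_C$ has degree $d$. It follows that
\[
\tilde v_U(\alpha)\coloneqq v_U(\alpha)-(-1)^d\alpha_1\cdots\alpha_d\dim U
\]
is multilinear of degree at most $d-1$. Up to the factor $\dim U$ and the choice of origin, it is the truncated slope polynomial of \cite{FJ}.

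For every linear map $B$ we have $\dim B(U+U')+\dim B(U\cap U')\leq\dim BU+\dim BU'$. Thus the functions \eqref{eq:f} and \eqref{eq:volume} are \emph{submodular} in $U$. In particular, the minimisers of \eqref{eq:f} are closed under sums, and there is a largest one.

\subsection{Harder-Narasimhan Filtrations}

The HN filtration at $\alpha$ exists and is generated by a flag $0=F^0\subsetneq\dots\subsetneq F^\ell=E$ \cite{FJNT,Fer}. We identify it with this flag and call $F^0,\dots,F^\ell$ its \emph{terms}. Its factors have decreasing slopes and are semistable. The first property says that the inverse slopes
\[
\lambda_i\coloneqq\frac{v_{F^i}(\alpha)-v_{F^{i-1}}(\alpha)}{\dim F^i-\dim F^{i-1}}
\]
satisfy $0<\lambda_1<\dots<\lambda_\ell$. The second says that
\begin{equation}\label{eq:semistable}
v_U(\alpha)-v_{F^{i-1}}(\alpha)\geq\lambda_i(\dim U-\dim F^{i-1})\qquad\text{for }F^{i-1}\subset U\subset F^i.
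\end{equation}
The Skyscraper Invariant is $s_V^\theta(\alpha,\beta)=\dim V_{\alpha\to\beta}(F^i)$, where $i$ is the number of indices $j$ with $1/\lambda_j\geq\theta$.

Put $f_{\alpha,\lambda}(U)\coloneqq v_U(\alpha)-\lambda\dim U$, which has the form \eqref{eq:f}. Put also $\lambda_0=-\infty$ and $\lambda_{\ell+1}=\infty$.

\begin{lemma}[cf.\ \cite{IOS}]\label{lem:parametric}
If $\lambda_i\leq\lambda<\lambda_{i+1}$, then $F^i$ is the largest minimiser of $f_{\alpha,\lambda}$. It is the only one if $\lambda>\lambda_i$. In particular, a subspace is a term at $\alpha$ if and only if it is the unique minimiser of $f_{\alpha,\lambda}$ for some $\lambda$.
\end{lemma}

\begin{proof}
Let $U\subset E$ and $u_j\coloneqq\dim(U\cap F^j)-\dim(U\cap F^{j-1})$, so that $0\leq u_j\leq\dim F^j/F^{j-1}$. Submodularity and \eqref{eq:semistable} give, at $\alpha$,
\[
v_{U\cap F^j}-v_{U\cap F^{j-1}}\geq v_{(U\cap F^j)+F^{j-1}}-v_{F^{j-1}}\geq\lambda_ju_j.
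\]
Summing over $j$, we get
\[
f_{\alpha,\lambda}(U)\geq\sum_j(\lambda_j-\lambda)u_j\geq\sum_{j\leq i}(\lambda_j-\lambda)\dim F^j/F^{j-1}=f_{\alpha,\lambda}(F^i).
\]
Equality forces $u_j=0$ for $j>i$, which means $U\subset F^i$. If $\lambda>\lambda_i$, it also forces $u_j=\dim F^j/F^{j-1}$ for $j\leq i$.
\end{proof}

\begin{remark}
In \cite{FJ}, two comparable points $\alpha\leq\beta$ of $C$ are called HN equivalent if their flags, both placed at $\alpha$, generate termwise isomorphic submodules. Isomorphic submodules have the same value of $f_{\alpha,\lambda}$, so by Lemma~\ref{lem:parametric} this means that the flags are equal. We partition $C$ by equality of flags, whether or not the points are comparable.
\end{remark}

\section{Finding Weighted Shrunk Subspaces}\label{sec:shrunk}

We keep the notation of Section~\ref{sec:concept}. A \emph{scalar} matrix is one whose entries are multiples of the identity of $\hat E$. Empty matrices and empty blocks are allowed.

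\subsection{Operations on Networks}

\begin{lemma}\label{lem:operations}
Let $T$ be a $p\times q$ network.
\begin{enumerate}[(a)]
\item For scalar matrices $X,Y$ we have $c_{XTY}\leq c_T$. Hence $c_T$ is unchanged by invertible scalar row and column operations, and by deleting a row or column that is a $\K$-linear combination of the others.
\item If $Z$ is a scalar $q\times p$ matrix and $I-ZT$ is invertible, then $T(I-ZT)^{-1}$ has the same cut function as $T$.
\item If $\snk^*T_{ij}\src\neq0$ for some $i,j$, then one can compute a $p\times q$ network $T'$ with $c_{T'}=c_T-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cut map of $XTY$ factors through that of $T$. Each of the listed operations, and its inverse, has the form $T\mapsto XTY$.

(b) The kernel of the cut map of $T$ is isomorphic to the intersection of the graph of $T$ with $\hat U^q\oplus\hat U^p$. The automorphism $(x,y)\mapsto(x-Zy,y)$ of $\hat E^q\oplus\hat E^p$ maps $\hat U^q\oplus\hat U^p$ onto itself, because $Z$ is scalar. It maps the graph of $T$ onto the graph of $T(I-ZT)^{-1}$.

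(c) Let $x\in\hat E^q$ have $\src$ in position $j$ and zeros elsewhere. Let $\varphi\colon\hat E^p\to\K$ apply $\snk^*$ to position $i$. We use Wedderburn's rank-one reduction
\[
T'\coloneqq T-\frac{(Tx)(\varphi T)}{\varphi Tx}.
\]
For every $U$, the vector $x$ lies in $\hat U^q$ and $\varphi$ vanishes on $\hat U^p$. So if $A$ is the cut map of $T$ at $U$, then the cut map of $T'$ is $A-(Ax)(\varphi A)/(\varphi Ax)$. Its kernel is $\ker A\oplus\K x$.
\end{proof}

The next lemma splits off $M$ diagonal networks, each of which spans all entries of a large remaining block. They play the role of the $M$ successive spanning forests in \cite{NI}.

\begin{lemma}\label{lem:diagonal}
Let $T$ be a network and $M\geq1$. In time polynomial in $N$, $M$, and the size of $T$, invertible scalar row and column operations bring $T$ into the form
\begin{equation}\label{eq:form}
\begin{pmatrix}D&0&\ast\\0&T_0&\ast\\ \ast&\ast&\ast\end{pmatrix},\qquad D=D_1\oplus\dots\oplus D_M,
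\end{equation}
with the following properties. For each $r$, the matrix $D_r$ is diagonal and the $\K$-span of its entries contains all entries of $T_0$. The first and third block rows together have at most $MN^4$ rows, and likewise for the columns.
\end{lemma}

\begin{proof}
Regard $T$ as the bilinear map $\K^p\times\K^q\to\End(\hat E)$ given by $T(x,y)=\sum_{i,j}x_iy_jT_{ij}$. We maintain subspaces $X$ and $Y$, initially $\K^p$ and $\K^q$, and run $M$ rounds. Round $r$ starts with the subspace $S_r=0$ of $\End(\hat E)$. As long as there are $x\in X$ and $y\in Y$ with $T(x,y)\notin S_r$, we \emph{select} such a pair and set
\[
S_r\gets S_r+\K\, T(x,y),\qquad X\gets\{x'\in X\mid T(x',y)=0\},\qquad Y\gets\{y'\in Y\mid T(x,y')=0\}.
\]
It suffices to look for $x$ and $y$ in bases of $X$ and $Y$. Since $\dim\End(\hat E)=N^2$, a round selects at most $N^2$ pairs, and each selection lowers $\dim X$ and $\dim Y$ by at most $N^2$. The final $X$ and $Y$ therefore have codimension at most $MN^4$. They satisfy $T(X,Y)\subset S_r$ for all $r$.

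Let $(x^i,y^i)_i$ be the selected pairs in order. By construction,
\[
T(x^i,y^i)\neq0,\qquad T(x^i,y^j)=0\ \text{ for } i\neq j,\qquad T(x^i,Y)=0=T(X,y^i).
\]
Pairing a linear relation with $y^j$ shows that the $x^i$ are linearly independent modulo $X$. In the same way, the $y^i$ are independent modulo $Y$. Choose a basis of $\K^p$ consisting of the $x^i$, then a basis of $X$, then further vectors, and do the same for $\K^q$. In these bases $T$ has the form \eqref{eq:form}, where $D_r$ comes from round $r$.
\end{proof}

\subsection{Compression and Augmentation}

\begin{proposition}[\textsc{Compress}]\label{prop:compress}
Given a network $T$ and $M\geq1$, one can compute a network $T'$ of size at most $2MN^6$ with $\min(c_{T'},M)=\min(c_T,M)$. The time is polynomial in $N$, $M$, and the size of $T$.
\end{proposition}

\begin{proof}
Bring $T$ into the form \eqref{eq:form}, and let $T'$ arise by replacing $T_0$ with $0$. Fix $U$. If all entries of $T_0$ map $\hat U$ into itself, then $T$ and $T'$ have the same cut map at $U$. Otherwise, each $D_r$ has an entry that does not map $\hat U$ into itself, and so $c_D(U)\geq M$. As $D$ is a submatrix of both $T$ and $T'$, Lemma~\ref{lem:operations}(a) gives $c_T(U)\geq M$ and $c_{T'}(U)\geq M$.

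The rows in the second block row of $T'$ vanish outside the third block column. They therefore lie in a $\K$-vector space of dimension at most $MN^4\cdot N^2$. We keep a maximal independent subset of them and delete the rest, and then treat the columns in the same way. This leaves $c_{T'}$ unchanged and gives size at most $MN^4+MN^6$.
\end{proof}

\begin{proposition}[\textsc{Augment}]\label{prop:augment}
Given a $p\times q$ network $T$, one can compute in polynomial time either a subspace $U\subset E$ with $c_T(U)\leq N^6$, or a $p\times q$ network $T'$ with $c_{T'}=c_T-1$.
\end{proposition}

\begin{proof}
Bring $T$ into the form \eqref{eq:form} with $M=N$. Let $W\subset\hat E$ be the smallest subspace that contains $\src$ and is invariant under the entries of $T_0$. Starting from $\src$, we apply these entries to the vectors found so far and keep a result whenever it enlarges the span. This gives a basis of $W$ whose elements have the form $A_\ell\cdots A_1\src$, where $\ell<N$ and the $A_r$ are entries of $T_0$.

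Suppose first that $\snk^*$ vanishes on $W$. Then $W=\hat U$ for $U=W\cap E$, and the middle block of the cut map at $U$ is zero. The cut map is thus supported on at most $N^5$ rows and $N^5$ columns of $T$, whence
\[
c_T(U)\leq N^5\dim(\hat E/\hat U)+N^5\dim\hat U=N^6.
\]

Otherwise, $\snk^*A_\ell\cdots A_1\src\neq0$ for some basis vector, and $1\leq\ell<N$. This expression is linear in each $A_r$, and $A_r$ is a linear combination of the entries of $D_r$. Replacing one factor at a time, we find diagonal entries $\tau_r$ of $D_r$ with
\[
\snk^*\tau_\ell\cdots\tau_1\src\neq0.
\]
Permute the rows and columns so that the upper left $\ell\times\ell$ block of $T$ is $\operatorname{diag}(\tau_1,\dots,\tau_\ell)$. Let $Z$ be the scalar $q\times p$ matrix with ones in the positions $(r+1,r)$ for $1\leq r<\ell$, and zeros elsewhere. Then
\[
ZT=\begin{pmatrix}J&\ast\\0&0\end{pmatrix},
\]
where the $\ell\times\ell$ block $J$ has $\tau_r$ in position $(r+1,r)$ and zeros elsewhere. So $ZT$ is nilpotent, and the first column of $(I-ZT)^{-1}=\sum_i(ZT)^i$ has the entries
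\[
1,\quad\tau_1,\quad\tau_2\tau_1,\quad\dots,\quad\tau_{\ell-1}\cdots\tau_1,\quad0,\quad\dots,\quad0.
\]
The $(\ell,1)$ entry of $T(I-ZT)^{-1}$ is therefore $\tau_\ell\cdots\tau_1$. This network has cut function $c_T$ by Lemma~\ref{lem:operations}(b), and Lemma~\ref{lem:operations}(c) applies to it.
\end{proof}

\subsection{The Scaling Algorithm}

\begin{algorithm}[ht]
\caption{Minimum cut with binary weights}\label{alg:scaling}
\DontPrintSemicolon
\KwIn{Networks $R_0,\dots,R_m$ with $c_{R_j}\leq k$; integers $w_0,\dots,w_m\geq0$.}
\KwOut{A subspace $U\subset E$ minimising $\sum_jw_jc_{R_j}$.}
$\delta\gets N^6$; \ $M\gets2\delta+(m+1)k$; \ $w_j'\gets(\delta+1)w_j$ for all $j$\;
$T\gets$ the empty network; \ $U\gets0$\;
\For{each binary position $i$ of the $w_j'$, from the highest down to $0$}{
$T\gets T\oplus T\oplus\bigoplus\{R_j\mid\text{digit $i$ of $w_j'$ is }1\}$\;
\While{$\textup{\textsc{Augment}}(T)$ returns a network $T'$}{$T\gets T'$\;}
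$U\gets$ the subspace returned by the last call of \textsc{Augment}\;
$T\gets\textsc{Compress}(T,M)$\;
}
\Return $U$\;
\end{algorithm}

\begin{proposition}\label{prop:scaling}
Algorithm~\ref{alg:scaling} is correct and runs in polynomial time.
\end{proposition}

\begin{proof}
\underline{correctness}: Let $\phi_i\coloneqq\sum_j\lfloor w_j'/2^i\rfloor c_{R_j}$. We claim that after the pass for position $i$ there is an integer $\kappa$ with
\begin{equation}\label{eq:invariant}
\min(c_T,M)=\min(\phi_i-\kappa,M)\qquad\text{and}\qquad c_T(U)\leq\delta.
\end{equation}
Before the first pass, this holds with $\kappa=0$ and $i$ one above the highest position.

Assume it for $i+1$. We have $\phi_i=2\phi_{i+1}+\psi$, where $\psi$ is the sum of the $c_{R_j}$ added in this pass, so that $0\leq\psi\leq(m+1)k$. The direct sum has cut function $2c_T+\psi$. At each subspace, this function and $\phi_i-2\kappa$ are either equal or both at least $2M$. At the current $U$, its value is at most $2\delta+(m+1)k=M$. Cut functions are non-negative, so the inner loop makes some number $a\leq M$ of replacements. After the loop, at each subspace, $c_T$ and $\phi_i-2\kappa-a$ are either equal or both at least $2M-a\geq M$. The new $U$ has $c_T(U)\leq\delta$. Compression preserves $\min(c_T,M)$, and $\delta<M$. This proves \eqref{eq:invariant} with $2\kappa+a$ in place of $\kappa$.

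For $i=0$, \eqref{eq:invariant} shows that $\phi_0\geq\kappa$ everywhere and that $\phi_0(U)\leq\kappa+\delta$. All values of $\phi_0$ are multiples of $\delta+1$, so $U$ is a minimiser.

\underline{complexity}: There is one pass for each binary position. A pass makes at most $M+1$ calls to \textsc{Augment} and one to \textsc{Compress}. The size of $T$ never exceeds $4MN^6$ plus the sum of the sizes of the $R_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrunk}]
If $w_0<0$, the only minimiser is $0$. Otherwise, clear denominators so that all weights are non-negative integers. By Example~\ref{ex:basic}, the function
\[
(k+1)\bigl(f(U)+w_0k\bigr)+(k-\dim U)
\]
is a non-negative integer combination of $m+1$ cut functions bounded by $k$. Its minimisers are the minimisers of $f$ of maximal dimension, so Algorithm~\ref{alg:scaling} returns the largest minimiser of $f$.
\end{proof}

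\begin{remark}\label{rem:extension}
If the input is regarded over an extension field of $\K$, the algorithm performs the same steps. Its output is therefore also optimal among the subspaces over the extension.
\end{remark}

\section{Exact Computation of the Wall-and-Chamber Structure}\label{sec:exact}

\subsection{The Filtration at One Point}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For fixed $d$, the maps and weights in \eqref{eq:volume} can be computed in polynomial time. We start with the terms $0$ and $E$. Given two known terms $F^i\subsetneq F^j$, we use Theorem~\ref{thm:shrunk} to compute the largest minimiser of $f_{\alpha,\lambda}$ for
\[
\lambda=\frac{v_{F^j}(\alpha)-v_{F^i}(\alpha)}{\dim F^j-\dim F^i}.
\]
By \eqref{eq:volume}, the bit length of $\lambda$ is polynomial in the input. It is a mean of $\lambda_{i+1},\dots,\lambda_j$ with positive coefficients. If $j=i+1$, Lemma~\ref{lem:parametric} shows that the result is $F^j$. Otherwise $\lambda_{i+1}<\lambda<\lambda_j$, so the result is a term strictly between $F^i$ and $F^j$, and we recurse on both sides. After at most $2k-1$ calls we know the flag. The slopes and $s_V^\theta(\alpha,\beta)$ then follow from rank computations.
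\end{proof}

\subsection{Essential Subspaces}

Let $\Omega$ be the set of the $2^d$ corners of $C$, and let $\Delta\subset\bbR^\Omega$ be the standard simplex. For $y=(z,\lambda)\in\Delta\times\bbR$ put
\[
L_U(y)\coloneqq\sum_{\omega\in\Omega}z_\omega v_U(\omega)-\lambda\dim U.
\]
This is affine in $y$. As a function of $U$ it has the form \eqref{eq:f}, and we call its minimisers the \emph{minimisers at $y$}. Multilinear interpolation gives, for every $\alpha\in C$, a point $z(\alpha)\in\Delta$ with $L_U(z(\alpha),\lambda)=f_{\alpha,\lambda}(U)$ for all $U$ and $\lambda$.

\begin{definition}
A subspace $U\subset E$ is \emph{essential} if it is the unique minimiser at some $y\in\Delta\times\bbR$. We write $\Ess$ for the set of essential subspaces.
\end{definition}

The ranks in \eqref{eq:volume} take finitely many values, so there are finitely many functions $L_U$. An essential subspace shares its function with no other subspace. Hence $\Ess$ is finite, and each $U\in\Ess$ is the unique minimiser on a non-empty open subset of $\Delta\times\bbR$.

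Let $\Lambda\coloneqq1+\max_\omega v_E(\omega)$ and $\Dom\coloneqq\Delta\times[-1,\Lambda]$. For $\lambda\leq-1$ the only minimiser is $0$, and for $\lambda\geq\Lambda$ it is $E$. So every essential subspace is the unique minimiser at some point of the polytope $\Dom$.

\begin{lemma}\label{lem:oracle}
For rational $y\in\Dom$, an essential minimiser at $y$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $y_0=y$ and let $y_1,\dots,y_r$ be the vertices of $\Dom$. From \eqref{eq:volume} we obtain positive integers $q,A$ of polynomial length such that all numbers $L_U(y_i)$ lie in $\frac1q\bbZ\cap[-A,A]$. Let $\varepsilon=1/(4qA+1)$, and let $y'$ be the convex combination of the $y_i$ with coefficients proportional to $\varepsilon^i$. Since $2A\sum_{i\geq1}\varepsilon^i<1/q$, the minimisers at $y'$ are the subspaces for which $(L_U(y_0),\dots,L_U(y_r))$ is lexicographically least. They are minimisers at $y$, and they all have the same function $L_U$, hence the same dimension. As they are closed under sums, there is only one. Theorem~\ref{thm:shrunk} finds it.
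\end{proof}

\begin{algorithm}[ht]
\caption{Essential subspaces of a cell}\label{alg:essential}
\DontPrintSemicolon
\KwIn{A graded matrix presenting $V$; a cell $C$.}
\KwOut{The set $\Ess$.}
$\mathcal S\gets$ the set containing only the zero subspace\;
\Repeat{no subspace was added}{
For $U\in\mathcal S$, compute the vertices of $\Dom_U\coloneqq\{y\in\Dom\mid L_U(y)\leq L_{U'}(y)\text{ for all }U'\in\mathcal S\}$\;
At each of these vertices $y$, compute an essential minimiser $U_y$ with Lemma~\ref{lem:oracle}\;
If $L_{U_y}(y)<\min_{U\in\mathcal S}L_U(y)$ for some $y$, add one such $U_y$ to $\mathcal S$\;
}
\Return $\mathcal S$\;
\end{algorithm}

\begin{proposition}\label{prop:essential}
For fixed $d$, Algorithm~\ref{alg:essential} computes $\Ess$ in time polynomial in $n$, $b$, and $|\Ess|$.
\end{proposition}

\begin{proof}
\underline{correctness}: At all times $\mathcal S\subset\Ess$. The function $\Phi\coloneqq\min_{U\subset E}L_U$ is concave. On termination, for each $U\in\mathcal S$, it agrees with $L_U$ at the vertices of $\Dom_U$. Hence $\Phi\geq L_U$ on $\Dom_U$, and so $\Phi=L_U$ there. The $\Dom_U$ cover $\Dom$, so $\mathcal S$ contains a minimiser at every point of $\Dom$. Thus $\mathcal S=\Ess$.

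\underline{complexity}: There are $|\Ess|$ passes. The coefficients of every $L_U$ have length polynomial in $n$ and $b$. Since $\Dom$ has the fixed dimension $2^d$, each $\Dom_U$ has polynomially many vertices, and these are found by solving linear systems of fixed size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Replacing $\tilde v$ by $v$ in \eqref{eq:diagram} only shifts $\lambda$. So \eqref{eq:diagram} says that, for some $\lambda$, the subspace $U$ is the unique minimiser of $f_{\alpha,\lambda}$ \emph{within} $\Ess$. By Lemma~\ref{lem:parametric}, every term at $\alpha$ is the unique minimiser at some point $(z(\alpha),\lambda)$. It is therefore essential and satisfies \eqref{eq:diagram}. Conversely, let $U\in\Ess$ be the unique minimiser of $f_{\alpha,\lambda}$ within $\Ess$. The largest minimiser of $f_{\alpha,\lambda}$ among all subspaces is a term, so it lies in $\Ess$ and must be $U$.

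The runtime is given by Proposition~\ref{prop:essential}, and $\tilde v_U$ is obtained from $U$ by \eqref{eq:volume}. Finally, $L_U$ is determined by $\dim U$ and the $2^d$ numbers $v_U(\omega)$. If the degrees lie in $\{0,\dots,L\}^d$, these numbers are integers between $0$ and $kL^d$.
\end{proof}

\begin{corollary}\label{cor:walls}
The HN filtration at $\alpha\in C$ is determined by the signs of at most $|\Ess|^3$ multilinear polynomials of degree at most $d-1$, which can be computed from the $\tilde v_U$ in polynomial time.
\end{corollary}

\begin{proof}
Fix $U\in\Ess$. Each inequality in \eqref{eq:diagram} is an upper bound for $\lambda$, a lower bound, or independent of $\lambda$. We eliminate $\lambda$ by comparing every lower bound with every upper bound. This leaves at most $|\Ess|^2$ strict inequalities between linear combinations of the polynomials $\tilde v_{U'}$.
\end{proof}

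\subsection{Two Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $U\in\Ess$. It is the unique minimiser at some $(z,\lambda)$ with all $z_\omega>0$. The point $\alpha=\sum_\omega z_\omega\omega$ lies in the interior of $C$. Since $d=2$, every $\tilde v_{U'}$ is affine, and so
\[
L_{U'}(z,\lambda)=f_{\alpha,\lambda'}(U')\quad\text{for all }U'\subset E,\qquad\text{where }\lambda'=\lambda+\alpha_1\alpha_2-\sum_\omega z_\omega\omega_1\omega_2.
\]
By Lemma~\ref{lem:parametric}, $U$ is a term at $\alpha$. In particular $|\Ess|\leq(k+1)\nu$.

By Corollary~\ref{cor:walls}, the filtration is constant on the faces, edges, and vertices of an arrangement of at most $|\Ess|^3$ lines in $C$. Hence $\nu=\Oc(|\Ess|^6)$. We compute $\Ess$, build the arrangement, and label each of its pieces by testing \eqref{eq:diagram} at one point. This takes time polynomial in $n$, $b$, and $\nu$.

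It remains to bound $|\Ess|$. The weight $w_{C'}$ is constant unless $C'$ lies in the row or the column of $C$. Along the row, the kernels of the $B_{C'}$ form a chain, which we refine to a complete flag $K^0\subset\dots\subset K^k$ of $E$. The ranks $\dim B_{C'}U$ along the row are determined by the set $\{i\mid U\cap K^i\neq U\cap K^{i-1}\}$, which has $\dim U$ elements. The column gives a second such set. If $U$ and $U'$ have the same two sets, then $L_U-L_{U'}$ is constant. If both are essential, this forces $U=U'$. Therefore
\[
|\Ess|\leq\sum_{r=0}^k\binom kr^2=\binom{2k}k.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{From Weighted Ranks to Persistence Modules}

Let $E$ have a basis $(e_u)_{u\in I}$ with $|I|=k$. Given numbers $h_u>0$, let $\pi_{>\eta}$ be the projection onto the coordinates with $h_u>\eta$, and put
\[
A(U)\coloneqq\int_0^\infty\dim\pi_{>\eta}U\,d\eta.
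\]
Then $0\leq A\leq\sum_uh_u$. On the span $E_S$ of $\{e_u\mid u\in S\}$ we have $A(E_S)=\sum_{u\in S}h_u$.

\begin{lemma}\label{lem:realise}
Let $B_1,\dots,B_m$ be linear maps on $E$, where $m\geq1$. Let $w_1,\dots,w_m$ and $X$ be positive integers, and let $h_u\geq m+1$ be integers. Put $c\coloneqq\sum_jw_j(m-j+1)$. One can construct in polynomial time a bounded $2$-parameter module with $\Oc(km)$ generators and relations which has the value $E$ on the cell $[-X,0)\times[-1,0)$ and satisfies
\[
v_U(-x,-1)=\sum_jw_j\dim B_jU+c\dim U+xA(U)\qquad\text{for }0<x\leq X.
\]
\end{lemma}

\begin{proof}
Let $x_j=w_1+\dots+w_j$ and $x_0=0$. Place the generators $e_u$ at $(-X,-1)$. Add relations that kill
\begin{itemize}
\item $e_u$ at $(-X,h_u-1)$, for each $u$;
\item $\ker B_j$ at $(x_{j-1},m-j)$ and all of $E$ at $(x_{j-1},m-j+1)$, for $1\leq j\leq m$;
\item all of $E$ at $(x_m,-1)$.
\end{itemize}
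Above the interval $[x_{j-1},x_j)$, the module is $E$ at heights in $[-1,m-j)$, it is $E/\ker B_j$ at heights in $[m-j,m-j+1)$, and it is zero higher up. These strips contribute the first two summands. Above $[-x,0)$ only the relations of the first kind are present, and this strip contributes $xA(U)$.
\end{proof}

\subsection{Exponentially Many Chambers}

We first build a set function whose minimiser spells out the binary digits of a parameter. Let $I=\{1,\dots,r\}\times\{\pm1\}$ and $Q=2^{r+4}$. We write $[\,\cdot\,]$ for the indicator of a statement. For $S\subset I$ put
\[
G_t(S)\coloneqq\sum_{(i,e)\in S}Q^{r-i}\Bigl(-et+\sum_{j<i}2^{r-j}\bigl(1-2[(j,-e)\in S]\bigr)\Bigr).
\]

\begin{lemma}\label{lem:digits}
Let $\sigma\in\{\pm1\}^r$ and $t=\sum_j\sigma_j2^{r-j}$. Then $S_\sigma\coloneqq\{(i,\sigma_i)\mid1\leq i\leq r\}$ is the unique minimiser of $G_t$.
\end{lemma}

\begin{proof}
Call $i$ the \emph{level} of $(i,e)$. Let $S\neq S_\sigma$, and let $i$ be the first level on which they differ. Lower levels contribute equally to $G_t(S)$ and $G_t(S_\sigma)$. For $j<i$ we have $1-2[(j,-e)\in S]=e\sigma_j$. So for both sets, the large bracket belonging to $(i,e)$ equals $-e\sum_{j\geq i}\sigma_j2^{r-j}$. This is a non-zero integer, and it is negative exactly when $e=\sigma_i$. Level $i$ thus contributes at least $Q^{r-i}$ to $G_t(S)-G_t(S_\sigma)$. Every bracket has absolute value below $2^{r+1}$, so the higher levels change this difference by at most $2^{r+3}\sum_{j>i}Q^{r-j}<Q^{r-i}$.
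\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $k=2r$, $x=t+2^r$, and $X=2^{r+1}$. All products of two indicators in $G_t$ have negative coefficients, and
\[
-[u\in S][u'\in S]=[u\in S\text{ or }u'\in S]-[u\in S]-[u'\in S].
\]
Hence there are integers $w_{uu'}\geq0$, $a_u$, and $a'_u$ with $\Oc(r^2)$ bits such that
\[
G_t(S)=\sum_{\{u,u'\}}w_{uu'}[u\in S\text{ or }u'\in S]+\sum_{u\in S}(a_u+xa_u').
\]
Let $\xi_u$ be the coordinate functionals of $E=\K^I$. We apply Lemma~\ref{lem:realise} to the maps $\xi_u+\xi_{u'}$ with weights $w_{uu'}$, omitting those of weight zero, and to the maps $\xi_u$ with weights $P+a_u$. The integer $P$ is chosen below. There are $m=\Oc(k^2)$ maps. We take $h_u=h+a_u'$ with $h=m+1+\max_u|a'_u|$. For $\alpha=(-x,-1)$ and $\lambda=P+c+xh$, we obtain
\[
f_{\alpha,\lambda}(U)=P\Bigl(\sum_u\dim\xi_uU-\dim U\Bigr)+R_x(U),
\]
where
\[
R_x(U)=\sum_{\{u,u'\}}w_{uu'}\dim(\xi_u+\xi_{u'})U+\sum_ua_u\dim\xi_uU+x\bigl(A(U)-h\dim U\bigr).
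\]
We have $R_x(E_S)=G_t(S)$. For $0<x\leq X$, we have $|R_x|\leq\rho$ for an integer $\rho=2^{\Oc(r^2)}$ that does not depend on $P$.

The sum $\sum_u\dim\xi_uU$ is the dimension of the smallest coordinate subspace containing $U$. So the coefficient of $P$ is zero on coordinate subspaces and at least one on all others. With $P=2\rho+1+\max_u|a_u|$, all weights are positive and every minimiser is a coordinate subspace. By Lemmas~\ref{lem:digits} and~\ref{lem:parametric}, each of the $2^r$ subspaces $E_{S_\sigma}$ is a term at some point of the cell. They all have dimension $r$, so they belong to different flags. The presentation has $\Oc(k^3)$ generators and relations, and its degrees have $\Oc(k^2)$ bits.
\end{proof}

\subsection{Bit Complexity over $\bbQ$}

A \emph{straight-line program} is a sequence of instructions $a_0=1$ and $a_i=a_j\circ a_l$ for $1\leq i\leq r$, where $j,l<i$ and $\circ\in\{+,-,\times\}$. The problem \textsc{EquSLP} asks whether the integer $a_r$ is zero. We use two known facts. \textsc{EquSLP} is polynomial-time equivalent to deciding whether a division-free arithmetic circuit over $\bbZ$ computes the zero polynomial \cite{ABKM}. It also lies in $\mathsf{coRP}$ \cite{Sch}.

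\begin{remark}\label{rem:simulate}
All our algorithms can be run over $\bbQ$ with polynomially many bit operations and queries to \textsc{EquSLP}. We store the numerator and denominator of each field element as entries of one growing straight-line program. An arithmetic operation appends $\Oc(1)$ instructions, and a test for zero is one query. Dimensions, slopes, and the polynomials $\tilde v_U$ are returned in binary, while bases of subspaces are returned as programs.
\end{remark}

For the converse we pass through quivers. If $Y$ is a representation of a finite quiver and $\sigma$ assigns an integer to each vertex, we write $\sigma(W)=\sum_u\sigma_u\dim W_u$ for a subrepresentation $W\subset Y$. We identify $W$ with the subspace $\bigoplus_uW_u$ of $E\coloneqq\bigoplus_uY_u$.

\begin{lemma}\label{lem:star}
If the quiver has no loops, one can construct in polynomial time a function $f$ of the form \eqref{eq:f} on the subspaces of $E$, with surjective maps and positive integer weights, which equals $\sigma$ on subrepresentations and is positive on all other subspaces. In particular, $f$ and $\sigma$ have the same minimum and the same minimisers.
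\end{lemma}

\begin{proof}
Let $\pi_u\colon E\to Y_u$ be the projections and let $e$ be the number of arrows. Put $\rho=1+\sum_u|\sigma_u|(1+\dim Y_u)$, $P=2\rho$, and $P'=P(1+e+e\dim E)$. Define
\begin{align*}
f(U)=\sum_u\sigma_u\dim\pi_uU
&+P\sum_{a\colon u\to u'}\bigl(\dim(Y_a\pi_u+\pi_{u'})U-\dim\pi_{u'}U\bigr)\\
&+P'\Bigl(\sum_u\dim\pi_uU-\dim U\Bigr).
\end{align*}
The total coefficient of each $\dim\pi_uU$ is at least $\sigma_u+P>0$. The first sum is greater than $-\rho$. If $U\neq\bigoplus_u\pi_uU$, the last bracket is at least one, so $f(U)>-\rho-Pe\dim E+P'>0$. If $U=\bigoplus_uU_u$, the last bracket vanishes. Since $u\neq u'$, the bracket of an arrow $a$ is then $\dim(Y_aU_u+U_{u'})-\dim U_{u'}$. It is zero if $Y_aU_u\subset U_{u'}$ and at least one otherwise. This proves the first claim. The second follows because $\sigma(0)=0$.
\end{proof}

The next lemma encodes arithmetic by lines, in the manner of von Staudt. The weights enforce the order of evaluation.

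\begin{lemma}\label{lem:circuit}
From a straight-line program one can construct, with polynomially many bit operations, a representation $Y$ of a quiver without loops, given by integer matrices, together with weights $\sigma$ and an integer $\kappa$. Over both $\bbQ$ and $\bbR$, the function $\sigma$ has a unique minimiser $W\subset Y$, and
\[
\dim W=2r+2+[a_r=0],\qquad\sigma(W)=\kappa-[a_r=0].
\]
\end{lemma}

\begin{proof}
The vertices are, in this order, $0',0,1',1,\dots,r',r,\ast$. Each vertex $i$ is a sink of dimension $2$, and the other vertices are sources. The vertex $0'$ has dimension $1$ and the arrow $x\mapsto(x,x)$ to $0$. The vertex $\ast$ has dimension $1$ and the arrow $x\mapsto(x,0)$ to $r$. For an instruction $a_i=a_j\circ a_l$, the vertex $i'$ has dimension $3$ and three arrows, to $j$, $l$, and $i$. They send $(x,y,z)$ to
\[
(x,y),\ (x,z),\ (x,y\pm z)\quad\text{if }\circ=\pm,\qquad\quad(x,y),\ (y,z),\ (x,z)\quad\text{if }\circ=\times.
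\]
Define $W$ along the order of the vertices. At a source, take the largest subspace that all arrows to earlier vertices map into $W$. At the sink $i$, take the image of $W_{i'}$. Then $W$ is a subrepresentation. By induction, $W_{i'}$ is a line and $W_i$ is the line through $(1,a_i)$. Consequently $\dim W_\ast=[a_r=0]$.

Give a vertex that is followed by $p$ others the weight $-4^p$ if it is a source, and $4^p$ if it is a sink. Let $W'\neq W$ be a subrepresentation, and consider the first vertex where they differ. There, $W'$ is strictly smaller than $W$ if the vertex is a source, and strictly larger if it is a sink. This vertex contributes at least $4^p$ to $\sigma(W')-\sigma(W)$. The later vertices change the difference by at most $3\sum_{p'<p}4^{p'}<4^p$. So $W$ is the unique minimiser. As $\sigma_\ast=-1$, we can take $\kappa=\sum_{u\neq\ast}\sigma_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(i)]
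Theorem~\ref{thm:main}(i) and Remark~\ref{rem:simulate} reduce the evaluation to \textsc{EquSLP}, for any fixed $d$. Conversely, given a program, Lemmas~\ref{lem:circuit} and~\ref{lem:star} produce a function $f$ whose unique minimiser has dimension $2r+2+[a_r=0]$. Apply Lemma~\ref{lem:realise} to its maps and weights, with $X=1$ and all $h_u=m+1$. Then $A(U)=(m+1)\dim U$. For $\alpha=(-1,-1)$ and $\lambda=w_0+c+m+1$, we get $f_{\alpha,\lambda}=f$. By Lemma~\ref{lem:parametric},
\[
s_V^{1/\lambda}(\alpha,\alpha)=2r+2+[a_r=0].\qedhere
\]
\end{proof}

Repeated squaring makes $W_r$ the line through $(1,2^{2^{r-1}})$. So the terms of an HN filtration over $\bbQ$ cannot always be written in binary in polynomial space, and some succinct output as in Remark~\ref{rem:simulate} is necessary.

\section{Applications and Open Problems}\label{sec:applications}

\paragraph{Conclusion.}
For a fixed number of parameters, single values of the Skyscraper Invariant can be computed exactly in polynomial time, whatever the thickness. The wall-and-chamber structure can be exponentially large. For two parameters, its size is the only obstacle to computing it with polynomially many field operations.

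\subsection{Quivers and Brascamp-Lieb Polytopes}

A representation $Y$ is \emph{$\sigma$-semistable} \cite{King} if $\sigma(Y)=0$ and $\sigma(W)\geq0$ for all subrepresentations $W$. Theorem~\ref{thm:shrunk} and Lemma~\ref{lem:star} give the following, which \cite{IOS} obtains for acyclic quivers with weights in unary.

\begin{corollary}
For a representation of a finite quiver without loops and weights $\sigma$ in binary, a subrepresentation minimising $\sigma$ can be found, and $\sigma$-semistability decided, in polynomial time.
\end{corollary}

The \emph{Brascamp-Lieb polytope} of surjections $B_j\colon\bbR^k\to\bbR^{k_j}$ consists of the $p\in\bbR^m_{\geq0}$ with
\[
\sum_jp_jk_j=k\qquad\text{and}\qquad\sum_jp_j\dim B_jU\geq\dim U\quad\text{for all }U\subset\bbR^k.
\]
These are the exponents for which the Brascamp-Lieb inequality holds with a finite constant \cite{BCCT}.

\begin{proof}[Proof of Theorem~\ref{thm:rational}(ii)]
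The inequalities say that \eqref{eq:f} has minimum zero for $w_0=1$ and $w_j=p_j$. By Remark~\ref{rem:extension}, the minimum over real subspaces can be computed over $\bbQ$. Theorem~\ref{thm:shrunk} and Remark~\ref{rem:simulate} thus reduce membership to \textsc{EquSLP}.

Conversely, take $(Y,\sigma,\kappa)$ from Lemma~\ref{lem:circuit}, over $\bbR$. Form a representation $Y'$ by adding two vertices of dimension $1$. The first is a sink and receives one arrow for each coordinate functional of each $Y_u$. The second is a source and has one arrow onto each coordinate axis of each $Y_u$. A subrepresentation that is non-zero at the new source is all of $Y'$. Every non-zero subrepresentation is non-zero at the new sink. So the subrepresentations other than $0$ and $Y'$ are those of $Y$, extended by the line at the new sink.

Give the new sink the weight $-\kappa$, and choose the weight of the new source so that $\sigma(Y')=0$. Then $\sigma$ is non-negative on all subrepresentations of $Y'$ if and only if $a_r\neq0$. Lemma~\ref{lem:star} yields a function $f$ that vanishes on the whole space and is non-negative if and only if $a_r\neq0$. Hence $(w_j/w_0)_j$ lies in the Brascamp-Lieb polytope of its maps if and only if $a_r\neq0$.
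\end{proof}

\subsection{Open Problems}

\paragraph{The exponent.}
Our bounds allow the networks in Algorithm~\ref{alg:scaling} to have size of order $k^{12}+mk^7$, and we have not implemented it. For the very small thicknesses reported in \cite{FJ}, their exhaustive search should remain the method of choice. How far can the bounds in Propositions~\ref{prop:compress} and~\ref{prop:augment} be lowered?

\paragraph{Three or more parameters.}
For $d\geq3$, we do not show that every essential subspace occurs in an HN filtration, so the runtime in Theorem~\ref{thm:main}(ii) is not known to be polynomial in the number of filtrations. Is there an algorithm with that property? Is $|\Ess|$ bounded in terms of $k$ and $d$ alone, as it is for $d=2$?

\end{document}
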